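\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\def\E{\operatorname{\mathbb{E}}}
\def\KL{\operatorname{KL}}
\def\adj{\operatorname{adj}}
\def\tr{\operatorname{tr}}
\def\calG{\mathcal{G}}
\def\calL{\mathcal{L}}
\def\calB{\mathcal{B}}
\let\eps=\varepsilon
\allowdisplaybreaks

\title{The exact decycling number of random 4-regular graphs, and other extremal tree problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the decycling number of a random 4-regular graph on $n$ vertices is asymptotically almost surely $\lceil (n+1)/3\rceil$, as conjectured by Bau, Wormald and Zhou in 2002. We also show that almost every cubic graph has a spanning tree with no vertex of degree~2, and that a random $d$-regular graph of even order splits into two induced trees for $3\le d\le 7$ but not for $d\ge 8$. The proofs use a martingale on Pr\"ufer codes to carry an acyclicity constraint through a second moment calculation.
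\end{abstract}

\section{Introduction}\label{s:intro}

The \emph{decycling number} $\phi(G)$ of a graph $G$, or feedback vertex number, is the least number of vertices whose deletion leaves a forest. It arises in combinatorial optimisation, network dismantling and bootstrap percolation (see for example~\cite{BWZ,GS}).

Let $\calG_{n,d}$ be a uniformly random $d$-regular graph on $n$ labelled vertices. Throughout, $d\ge3$ is fixed and $n\to\infty$ with $dn$ even. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to~1. Deleting $k<n$ vertices from a $d$-regular graph $G$ leaves at least $dn/2-dk$ edges, while a forest on the remaining vertices has at most $n-k-1$. Hence
\begin{equation}\label{count}
 \phi(G)\ge \phi_0:=\left\lceil\frac{(d-2)n+2}{2(d-1)}\right\rceil .
\end{equation}

Bau, Wormald and Zhou~\cite{BWZ} proved that $\calG_{n,3}$ a.a.s.\ attains this bound, and conjectured that $\calG_{n,4}$ does too. Their upper bound for $d=4$ was $0.3787n$. Guggiola and Semerjian~\cite{GS} obtained the limiting ratio $1/3$ by the non-rigorous cavity method. The best rigorous result that we know, proved in~\cite{asymp}, is that a.a.s.\ $\phi(\calG_{n,4})=n/3+o(n)$. In closely related work, Delcourt and Postle~\cite{DP} showed that if $3\mid n$ then $\calG_{n,4}$ a.a.s.\ has an orientation with all in-degrees 0 or~3. Deleting the $n/3$ sources of such an orientation leaves one cycle in each component. The difficulty in the conjecture is that it leaves essentially no spare vertices with which to break these cycles.

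We prove the conjecture in a slightly stronger form.

\begin{thm}\label{decycle}
If $d\in\{3,4\}$ then a.a.s.\ $\calG_{n,d}$ has a set of $\phi_0$ vertices whose deletion leaves a tree. In particular, a.a.s.
\[ \phi(\calG_{n,4})=\lceil (n+1)/3\rceil .\]
If $d\ge5$ then a.a.s.\ there is no such set.
\end{thm}

The method also solves two other problems in which a tree must meet a counting bound exactly.

\begin{thm}\label{hist}
A.a.s.\ $\calG_{n,3}$ has a spanning tree with no vertex of degree~$2$. Consequently, a.a.s.\ its smallest connected dominating set has exactly $n/2-1$ vertices.
\end{thm}

\begin{thm}\label{two}
Let $n$ be even. If $3\le d\le7$ then a.a.s.\ the vertices of $\calG_{n,d}$ can be partitioned into two sets which each induce a tree. If $d\ge8$ then a.a.s.\ they cannot.
\end{thm}

We comment briefly on each statement.
\begin{itemize}
\item For $d=3$, the new feature of Theorem~\ref{decycle} is that the forest is connected for every even $n$. This answers a question of Nedela, Seifrtov\'a and \v Skoviera~\cite[Problem~1.6]{NSS}.
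\item A connected set of $k$ vertices in a cubic graph dominates at most $k+2$ others, so a connected dominating set has $k\ge n/2-1$. The internal vertices of the tree in Theorem~\ref{hist} attain this bound. The best earlier upper bound that we know is Duckworth's $0.5854n$~\cite{Duck}. Large cyclic edge-connectivity does not force such a tree to exist~\cite{HNO}.
\item Counting the edges between the two sets in Theorem~\ref{two} shows that they have equal size, so $n$ must be even. Graphs with such a partition are called \emph{dual Hamiltonian}. Jaeger~\cite{Jaeger} conjectured that all cyclically 4-edge-connected cubic graphs have this property. The case $d=3$ confirms this for almost all of them, and is a dual counterpart of the theorem of Robinson and Wormald~\cite{RW} on Hamilton cycles.
\end{itemize}

\subsection{Outline of the method}\label{s:outline}

Our starting point is the work of Greenhill, Isaev, Kwan and McKay~\cite{GIKM} on the expected number of spanning trees. They fix the degrees of the tree, control its shape by a martingale which exposes the Pr\"ufer code, and treat the sum over degrees as a hypergeometric expectation. We apply this plan to pairs of trees. In our setting the Doob martingale of the event of being a tree can be written down exactly, as a determinant.

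We work in the pairing model~\cite{Bol}. There are $n$ cells, each with $d$ ordered points, and a \emph{pairing} is a perfect matching of the $dn$ points. A uniformly random pairing gives a multigraph on the cells, which is distributed as $\calG_{n,d}$ when conditioned to be simple. Put
\[ q=d-1,\qquad \lambda_k=q^k/(2k),\]
and let $X_k$ be the number of $k$-cycles. The $X_k$ converge jointly to independent Poisson variables $Z_k$ with means $\lambda_k$. We use the small subgraph conditioning method of~\cite{RW} in Janson's form, where $(x)_j$ denotes a falling factorial.

\begin{thm}[{\cite[Theorem 1 and Lemma 1]{Janson}}]\label{ssc}
Let $Y\ge0$ be a function of the random pairing with $\E Y>0$. Suppose that $\delta_k\ge-1$, that $\sum_k\lambda_k\delta_k^2<\infty$, and that
\begin{itemize}
\item[\emph{(i)}] $\E\bigl(Y\prod_k (X_k)_{j_k}\bigr)/\E Y\to\prod_k(\lambda_k(1+\delta_k))^{j_k}$ for every finite sequence $(j_k)$ of nonnegative integers;
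\item[\emph{(ii)}] $\E Y^2/(\E Y)^2\to\exp\bigl(\sum_k\lambda_k\delta_k^2\bigr)$.
\end{itemize}
Then $Y/\E Y$ converges in distribution, jointly with the $X_k$, to
$W=\prod_k(1+\delta_k)^{Z_k}e^{-\lambda_k\delta_k}$.
Moreover, $W>0$ almost surely on the event that $Z_k=0$ whenever $\delta_k=-1$.
\end{thm}

This theorem was applied to unrestricted spanning trees in~\cite{GKW,GIL}. To impose restrictions, we write a letter on each point.

A \emph{scheme} consists of a finite alphabet $\Sigma$, an involution $a\mapsto\bar a$ called \emph{conjugation}, and a probability distribution $\pi$ on the words in $\Sigma^d$, with support $\Omega$. The alphabet contains distinct letters $u_i$ and $v_i=\bar u_i$ for $i=1,\ldots,r$. These are the \emph{tree letters} of \emph{colour} $i$, and all other letters are \emph{plain}. (The letter $u_i$ will point to a parent and $v_i$ to a child.) We require that:
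\begin{itemize}
\item $\pi$ is invariant under permuting coordinates;
\item its one-coordinate marginal $\rho$ satisfies $\rho(a)=\rho(\bar a)>0$ for all $a$;
\item a word of $\Omega$ with a tree letter of colour $i$ contains $u_i$ exactly once, and contains no tree letter of another colour.
\end{itemize}

An integer vector $(N_a)$ is \emph{balanced} if $N_a=N_{\bar a}$ for all $a$, and $N_a$ is even whenever $a=\bar a$. A \emph{profile} is a multiset of $n$ words, in which each $w\in\Sigma^d$ occurs $n\pi(w)+O(1)$ times, and whose vector $N$ of letter counts is balanced. Its words outside $\Omega$ are \emph{exceptional}. We require that an exceptional word contains no $u_i$, and has tree letters of at most one colour. If it contains $v_i$ then it is a \emph{root} of colour $i$. Every colour must have a root. The profile plays the part of the degree sequence of the tree.

Fix a profile for each $n$. A \emph{marking} is an assignment of its words to the cells. A marking \emph{fits} a pairing if paired points always have conjugate letters. It is then \emph{acyclic} if the pairs carrying tree letters form a forest. In that case, if colour $i$ has only one root, the pairs of colour $i$ form a tree spanning the cells of that colour. Let $Y$ be the number of acyclic markings which fit the random pairing.

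Define a stochastic matrix, with stationary distribution $\rho$, by
\[ B(a,b)=\Pr\nolimits_\pi(w_2=b\mid w_1=\bar a).\]
List its eigenvalues, with multiplicity, as $1,\theta_1,\theta_2,\ldots$. Write $\pi^2$ and $\rho^2$ for the product distributions and $\KL$ for relative entropy. Given a distribution $\nu$ of a pair $(w,w')\in\Omega^2$, let $\mu=\mu_\nu$ be the law of $(w_j,w'_j)$ for a uniformly random coordinate $j$, and set
\[ \Psi(\nu)=\KL(\nu\,\|\,\pi^2)-\tfrac d2\KL(\mu\,\|\,\rho^2).\]
Call $\nu$ \emph{admissible} if both marginals are $\pi$ and $\mu(a,b)=\mu(\bar a,\bar b)$ for all $a,b$. Finally, call distinct letters $a,b$ \emph{linked} if they occur together in a word of $\Omega$, or if two words of $\Omega$ differ in just one coordinate, where they have $\bar a$ and $\bar b$.

\begin{thm}\label{general}
Suppose that
\begin{itemize}
\item[\emph{(S1)}] the graph of linked letters on $\Sigma$ is connected;
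\item[\emph{(S2)}] $q|\theta_j|^2<1$ for all $j$;
\item[\emph{(S3)}] $\Psi(\nu)>0$ for every admissible $\nu\ne\pi^2$.
\end{itemize}
Then $Y$ satisfies the hypotheses of Theorem~\ref{ssc} with
\begin{equation}\label{delta}
 \delta_k=\sum_j\theta_j^k-2rq^{-k}.
\end{equation}
If also $\delta_k>-1$ for all $k\ge3$, then $\Pr(Y>0\mid\text{the pairing is simple})\to1$.
\end{thm}

Conditions (S1)--(S3) are finite-dimensional and make no reference to acyclicity. Section~\ref{s:trees} introduces the martingale, and Section~\ref{s:pairs} applies it to two markings at once. Theorem~\ref{general} is proved in Section~\ref{s:general}, and the three applications follow in Sections~\ref{s:apps} and~\ref{s:two}.

\section{Trees with given degrees and types}\label{s:trees}

Consider a finite set of \emph{nodes}, each with a type, together with one further object called the \emph{sink}. Suppose that there are $n_a\ge1$ nodes of type $a$ and also $n_a$ \emph{slots} of type $a$. Every slot is owned by a node or by the sink. Independently for each $a$, choose a uniformly random bijection from the nodes of type $a$ to the slots of type $a$. The \emph{parent} of a node is the owner of its slot. Let $K(a,b)$ be the proportion of slots of type $a$ which are owned by nodes of type $b$.

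The next lemma is equivalent to a known formula for multitype trees with given degrees; see Bernardi and Morales~\cite{BM} and Chaumont and Liu~\cite{CL}. The Pr\"ufer process gives a short proof.

\begin{lemma}\label{prufer}
The parent map has no cycle with probability $\det(I-K)$.
\end{lemma}

\begin{proof}
Order the nodes. While some node owns no slot, take the first such node, reveal the slot assigned to it, and delete both. The successive parents revealed are the entries of the Pr\"ufer code. After each step we have a smaller instance with uniformly random bijections, and it has a cycle exactly when the original does. Let $K_j$ be its matrix after $j$ steps, indexed by the types still present.

We claim that $\det(I-K_j)$ is a martingale. Suppose that the next node deleted has type $a$. If another node of type $a$ remains, then only row $a$ changes. A uniformly random slot of type $a$ is removed, so the new row has the old row as its expectation, and the determinant is affine in that row. If no other node of type $a$ remains, then column $a$ of $K_j$ is zero. Deleting row and column $a$ then leaves the determinant unchanged.

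If the process deletes every node then there is no cycle, and the final, empty determinant equals~1. Otherwise every remaining node owns a slot. As there are equally many nodes and slots, the sink owns none. So there is a cycle, the final matrix is stochastic, and the determinant equals~0. Taking expectations proves the lemma.
\end{proof}

Let $\boldsymbol{s}$ be the vector whose entry $s_a$ is the proportion of slots of type $a$ owned by the sink. Then $(I-K)\boldsymbol{1}=\boldsymbol{s}$, and so
\begin{equation}\label{adj}
 \det(I-K)\,\boldsymbol{1}=\adj(I-K)\,\boldsymbol{s}.
\end{equation}

Returning to markings, let $k_i$ be the total number of letters $v_i$ in roots, and put
\[ p_n=\prod_{i=1}^r k_i/N_{u_i}=\Theta(n^{-r}).\]

\begin{cor}\label{one}
Fix a marking and choose uniformly a pairing which it fits. The marking is acyclic with probability $p_n$. Conditional on the presence of a given set $P$ of $O(1)$ pairs, this probability is $O(p_n)$. It is $0$ if the tree pairs of $P$ contain a cycle, and it is $(1+o(1))p_n$ if they do not and $P$ avoids the roots.
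\end{cor}

\begin{proof}
Direct each tree pair from $u_i$ to $v_i$. Out-degrees are at most~1, so every cycle of tree pairs is directed. The colours are independent. For each colour apply Lemma~\ref{prufer} with one type, merging the roots into the sink. For the conditional statement, first contract the tree pairs of $P$. This changes the number of nodes by $O(1)$. The sink still owns $O(1)$ slots, and it owns exactly $k_i$ if $P$ avoids the roots.
\end{proof}

Let $B_*$ be the submatrix of $B$ indexed by the tree letters. Entries between different colours vanish, $B(v_i,u_i)=0$ and $B(u_i,u_i)=1/q$. Since $\rho(u_i)=\rho(v_i)$, we also have $B(v_i,v_i)=1/q$. Therefore
\begin{equation}\label{triangular}
 B_*\text{ is triangular, with all $2r$ diagonal entries equal to }1/q .
\end{equation}

\begin{lemma}\label{cycles}
The numbers \eqref{delta} satisfy $\delta_k\ge-1$, and condition \emph{(i)} of Theorem~\ref{ssc} holds.
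\end{lemma}

\begin{proof}
By symmetry, the ratio in (i) is the expectation of $\prod_k(X_k)_{j_k}$ in the model of Corollary~\ref{one}, conditioned on acyclicity.

First omit the conditioning. There are $dqn\rho(a)B(a,b)+O(1)$ ordered choices of two distinct points in a common cell with letters $\bar a,b$. In a bounded set of disjoint pairs, each pair with letters $a,\bar a$ contributes a factor $(1+o(1))/(dn\rho(a))$ to the probability that the set is present. So the expected number of rooted, oriented $k$-cycles which leave their successive cells through letters $a_1,\ldots,a_k$ tends to
\[ q^kB(a_1,a_2)B(a_2,a_3)\cdots B(a_k,a_1).\]
These limits multiply for vertex-disjoint cycles. Families of distinct cycles which overlap have more pairs than cells and contribute $O(1/n)$. So do families which meet an exceptional cell.

By Corollary~\ref{one}, the conditioning preserves these error bounds, forbids cycles using only tree letters, and multiplies the other terms by $1+o(1)$. Each $k$-cycle therefore contributes a factor $\lambda_k(\tr B^k-\tr B_*^k)\ge0$, which equals $\lambda_k(1+\delta_k)$ by \eqref{triangular}.
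\end{proof}

\section{Pairs of trees}\label{s:pairs}

Two markings $\sigma,\sigma'$ give each point a \emph{double letter} in $\Sigma^2$. We conjugate double letters coordinatewise. Both markings fit a common pairing if and only if the matrix $M$ of double letter counts is balanced. In that case choose such a pairing uniformly, and let $Q(\sigma,\sigma')$ be the probability that both markings are acyclic. The \emph{overlap} $\nu$ is the empirical distribution of the pair of words, over the cells which are exceptional in neither marking. Put $\Delta=\prod_j(1-\theta_j)$, which is positive under (S2).

\begin{lemma}\label{both}
Assume \emph{(S2)}. There is $\eps>0$ such that $Q(\sigma,\sigma')=O(p_n^2)$, uniformly over balanced $M$ with $\|\nu-\pi^2\|\le\eps$. If moreover $\nu\to\pi^2$ and no cell is exceptional in both markings, then
\[ Q(\sigma,\sigma')\sim p_n^2\,\Delta^{2r}(1-1/q)^{-2r^2}.\]
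\end{lemma}

\begin{proof}
The pairing consists of independent uniform matchings, one for each conjugacy class of double letters. Let $F$ be the multigraph on all cells formed by the pairs which carry tree letters in both markings. Let $U$ and $U'$ be the probabilities, given $F$, that $\sigma$ and $\sigma'$ respectively are acyclic. The other tree pairs of $\sigma$ are plain in $\sigma'$, and vice versa, so they belong to different matchings. Hence
\begin{equation}\label{UU}
 Q(\sigma,\sigma')=\E(UU').
\end{equation}

\emph{The structure of $F$.} Explore a component of $F$ one pair at a time. Suppose that at most $\eps n$ pairs have been exposed, and that we pair an active point with double letter $(a,a')$. The expected number of other points with double letter $(b,b')$ in the cell reached is $qB(a,b)B(a',b')+O(\eps)$. By \eqref{triangular}, the nonnegative matrix $qB_*\otimes B_*$ has spectral radius $1/q\le1/2$. So there is a positive vector $y$ with $(qB_*\otimes B_*)y\le\frac34y$. For small $\eps$, the total $y$-weight of the active points has bounded increments and uniformly negative drift. By Azuma's inequality, the component of any given cell has more than $t$ cells with probability $O(e^{-ct})$. This holds at first for $t\le\eps n$, and then for all $t$ after decreasing $c>0$.

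Suppose now that $\nu\to\pi^2$. Then the components of any bounded number of distinct cells with given words converge jointly to independent subcritical branching processes. The calculation in Lemma~\ref{cycles} shows that the numbers of $k$-cycles in $F$ converge to independent Poisson variables with means
\[ \frac{\tr\,(qB_*\otimes B_*)^k}{2k}=\frac{2r^2}{kq^k}.\]
The same calculation bounds the expected number of cycles with length between $\ell$ and $\log^2n$ by $O((3/4)^\ell)$. By the tail bound there is a.a.s.\ no longer cycle. Thus
\begin{equation}\label{forest}
 \Pr(F\text{ is a forest})\to f:=(1-1/q)^{2r^2}.
\end{equation}
The limit is unchanged if we condition on a bounded number of tree components of bounded size, as this merely removes $O(1)$ cells.

\emph{A formula for $U$.} If $F$ has a cycle then $U=U'=0$. Otherwise consider a component of $F$ whose cells have colour $i$ in $\sigma$. It has one pair fewer than it has cells, and each pair uses one letter $u_i$ of $\sigma$. So either it contains one root of $\sigma$ and no unpaired $u_i$, or it contains no such root and exactly one unpaired $u_i$.

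Merge the components of the first kind into a sink. Regard each component of the second kind as a node, whose type is the plain letter which $\sigma'$ puts on its unpaired $u_i$. The slots of type $a$ are the $\Theta(n)$ points with double letter $(v_i,\bar a)$. Let $K_i$ be the resulting matrix, and let $S_{i,a}$ be the number of slots of type $a$ owned by the sink. Lemma~\ref{prufer} and \eqref{adj} give
\begin{equation}\label{Uformula}
 n^rU=\boldsymbol{1}_{\{F\text{ is a forest}\}}\prod_{i=1}^r\sum_{a\text{ plain}}c_{i,a}S_{i,a},
\end{equation}
where $c_{i,a}$ is $n/M(u_i,a)$ times entry $a$ in a fixed row of $\adj(I-K_i)$. The $c_{i,a}$ are bounded, and the $S_{i,a}$ have exponential tails. The same holds for $U'$. So $n^rU$ and $n^rU'$ have bounded moments of every order, and \eqref{UU} proves the first assertion.

\emph{Asymptotic independence.} For the second assertion, pass to a subsequence on which the pairs of words at exceptional cells are constant. The entry $K_i(a,b)$ is the proportion of slots of type $a$ lying in a tree component whose unpaired $u_i$ has type $b$. This description makes sense for every $F$. The branching process limit, applied to one and to two random slots, shows that its mean converges and its variance tends to zero. Hence each $c_{i,a}$ converges in probability to a constant.

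The roots of $\sigma$ and $\sigma'$ are distinct cells. By \eqref{forest} and \eqref{Uformula}, $(n^rU,n^rU')$ therefore converges in distribution to $(\chi V,\chi V')$, where $\chi,V,V'$ are independent and $\chi$ is Bernoulli with mean $f$. Moments converge too, so
\begin{equation}\label{factor}
 \E(UU')=f^{-1}\,\E U\,\E U'+o(n^{-2r}).
\end{equation}

To evaluate $\E U$, apply Lemma~\ref{prufer} without exposing $F$. For colour $i$, the nodes are now the non-root cells of that colour in $\sigma$. The type of a node is the letter $a\in\Sigma$ which $\sigma'$ puts on its $u_i$. There are $(1+o(1))N_{u_i}\rho(a)$ slots of type $a$. Since $\nu\to\pi^2$, the matrix $K$ tends to $B$. Every row of $\adj(I-B)$ equals $\Delta\rho$, so \eqref{adj} gives $\det(I-K)\sim\Delta k_i/N_{u_i}$. Thus $\E U\sim\Delta^rp_n$, and likewise for $U'$. Substituting into \eqref{factor} finishes the proof.
\end{proof}

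\section{Proof of Theorem~\ref{general}}\label{s:general}

Assume (S1)--(S3), and let $\sigma,\sigma'$ be independent uniformly random markings. A marking fits exactly
\[ w(N)=\prod_{\{a,\bar a\}:\,a\ne\bar a}N_a!\;\prod_{a=\bar a}(N_a-1)!!\]
pairings. Define $\Lambda=(dn-1)!!\,w(M)/w(N)^2$ if $M$ is balanced, and $\Lambda=Q=0$ otherwise. By Corollary~\ref{one},
\begin{equation}\label{ratio}
 \frac{\E Y^2}{(\E Y)^2}=\frac{\E\bigl(\Lambda\,Q(\sigma,\sigma')\bigr)}{p_n^2}.
\end{equation}

To estimate $\E\Lambda$ we first rule out hidden divisibility constraints. Let $\calL$ and $\calL'$ be the lattices of integer matrices with zero row and column sums, indexed by $\Omega^2$ and $\Sigma^2$ respectively. Let $\calB$ consist of the balanced elements of $\calL'$. Write $\Phi$ for the linear map which takes counts of word pairs to counts of double letters.

\begin{lemma}\label{lattice}
We have $\Phi(\calL)+\calB=\calL'$.
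\end{lemma}

\begin{proof}
By (S1), $\calL'$ is generated by the matrices $x=(e_a-e_b)\otimes(e_{a'}-e_{b'})$, where $a,b$ are linked and $a',b'$ are linked. For words in $\Omega$,
\[ \Phi\bigl((e_w-e_z)\otimes(e_{w'}-e_{z'})\bigr)=\sum_{j=1}^d(e_{w_j}-e_{z_j})\otimes(e_{w'_j}-e_{z'_j}).\]
Suppose that $a,b$ occur in a common word, and so do $a',b'$. Take $w$ with $a,b$ in positions $1,2$, and $w'$ with $a',b'$ in positions $1,3$. Obtain $z,z'$ by swapping those positions. The sum is then $x$.

Otherwise, by symmetry, we may take $w,z$ to differ only in position~1, where they have $\bar a,\bar b$. Take any $w',z'$ beginning with $\bar a',\bar b'$. The sum is then the conjugate $\bar x$ of $x$, and $x+\bar x\in\calB$.
\end{proof}

Determinant identities like the one in the next proof are familiar from the study of spin systems; see Galanis, \v Stefankovi\v c and Vigoda~\cite{GSV}.

\begin{lemma}\label{laplace}
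We have $\E\Lambda\to\prod_{j,k}(1-q\theta_j\theta_k)^{-1/2}$. For each fixed $\eps>0$, the contribution from $\|\nu-\pi^2\|>\eps$ is exponentially small. The contribution from markings which share an exceptional cell is $o(1)$.
\end{lemma}

\begin{proof}
Condition on the cells which are exceptional in either marking, and on both words at those cells. Our estimates will be uniform in this conditioning. The last assertion then follows, since the markings share an exceptional cell with probability $O(1/n)$.

The table $m$ of word pairs on the other cells is multivariate hypergeometric, with row and column sums $n\pi+O(1)$. Also $M=\Phi m+O(1)$. When $M$ is balanced, Stirling's formula gives
\begin{equation}\label{stirling}
 \Pr(m)=n^{O(1)}e^{-n\KL(\nu\|\pi^2)},\qquad
 \Lambda=n^{O(1)}e^{(dn/2)\KL(\mu\|\rho^2)}.
\end{equation}
Every limit point of such overlaps is admissible. So (S3) and compactness prove the second assertion.

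Near $\pi^2$, each factor $n^{O(1)}$ in \eqref{stirling} is a quantity independent of $m$, multiplied by $1+O(\|\nu-\pi^2\|+1/n)$. In particular, $m$ satisfies a local limit theorem on a coset of $\calL$, with a nondegenerate Gaussian limit. Put $\zeta=\sqrt{dn}\,(\mu/\rho^2-1)$, an element of $L^2(\rho^2)$. For bounded $\zeta$ and balanced $M$ we have $\Lambda\sim c_ne^{\|\zeta\|^2/4}$, where $c_n$ depends only on $N$.

Let $H\subset L^2(\rho^2)$ be the space of functions with mean zero in each variable. In the limit, $\zeta$ is a centred Gaussian vector in $H$. For $g\in H$, the function $\sum_jg(w_j,w'_j)$ has mean zero in each of $w,w'$. The limiting variance of $\langle\zeta,g\rangle$ is therefore $d^{-1}\E_{\pi^2}\bigl(\sum_jg(w_j,w'_j)\bigr)^2$. Expanding the square shows that the covariance operator is
\[ \Gamma=I+qA\otimes A,\qquad\text{where }A(a,b)=B(\bar a,b).\]

Let $J$ be the matrix of conjugation, so that $B=JA$. Split $H=H_+\oplus H_-$ into the eigenspaces of $J\otimes J$, with projections $P_\pm$. Up to parity and rounding, balance says that $P_-\zeta=0$. By Lemma~\ref{lattice}, the block $\Gamma_{--}$ is invertible. The covariance of $P_+\zeta$ given $P_-\zeta=0$ is $\Gamma_0=\Gamma_{++}-\Gamma_{+-}\Gamma_{--}^{-1}\Gamma_{-+}$. Taking a Schur complement,
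\begin{align}
 \det\Gamma_{--}\,\det(I-\tfrac12\Gamma_0)
 &=\det\nolimits_H\bigl((I-\tfrac12\Gamma)P_++\Gamma P_-\bigr)\nonumber\\
 &=2^{-\dim H_+}\det\nolimits_H(I-q\,AJ\otimes AJ)\nonumber\\
 &=2^{-\dim H_+}\prod_{j,k}(1-q\theta_j\theta_k).\label{schur}
\end{align}

By (S3), the Hessian of $\Psi$ at $\pi^2$ is positive semidefinite in admissible directions. Equivalently, $I-\frac12\Gamma_0$ is positive semidefinite. By (S2), the product \eqref{schur} is nonzero, so both forms are positive definite. Hence $\Pr(m)\Lambda$ has a Gaussian majorant near $\pi^2$, and its sum over tables with balanced $M$ is asymptotic to the corresponding integral. That integral is proportional to the density of $P_-\zeta$ at~0, multiplied by $\E(e^{\|\zeta\|^2/4}\mid P_-\zeta=0)$. Thus
\begin{equation}\label{integral}
 \E\Lambda\sim c'_n\bigl(\det\Gamma_{--}\,\det(I-\tfrac12\Gamma_0)\bigr)^{-1/2}.
\end{equation}
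Apart from $c_n$ and a constant depending on $\dim H_-$, the factor $c'_n$ involves two quantities. One is the covolume of the lattice of increments of $P_-\zeta$. The other is the index of the parity conditions among the tables with conjugation-invariant $M$. By Lemma~\ref{lattice}, both are the same as if $M$ ranged over a full coset of $\calL'$. (That coset contains a balanced matrix, namely the diagonal matrix with entries $N_a$.)

We identify $c'_n$ by comparison. Replace the markings by independent uniform arrangements of the letters, with counts $N$, on the $dn$ points. Now $M$ itself is hypergeometric on the full coset. The same argument applies with exponent $\frac d2\KL(\mu\,\|\,\rho^2)$ in place of $\Psi$, and gives \eqref{integral} with the same $c'_n$ and with $\Gamma=I$. But every pairing fits the same number of arrangements, so in this model $\E\Lambda=1$. Hence $c'_n\sim2^{-(\dim H_+)/2}$, and \eqref{schur} gives the result.
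\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
In \eqref{ratio}, overlaps at a fixed distance from $\pi^2$ are negligible by Lemma~\ref{laplace}, since $Q/p_n^2=O(n^{2r})$. Applying Lemma~\ref{both} to the remaining overlaps gives
\[ \frac{\E Y^2}{(\E Y)^2}\to\Delta^{2r}(1-1/q)^{-2r^2}\prod_{j,k}(1-q\theta_j\theta_k)^{-1/2}.\]
On the other hand,
\[ \sum_{\ell\ge1}\lambda_\ell\delta_\ell^2
 =\sum_{\ell\ge1}\frac1\ell\biggl(\frac12\sum_{j,k}(q\theta_j\theta_k)^\ell-2r\sum_j\theta_j^\ell+2r^2q^{-\ell}\biggr).\]
By (S2) this converges absolutely, and its exponential is the limit just found. Together with Lemma~\ref{cycles}, this verifies the hypotheses of Theorem~\ref{ssc}. The pairing is simple exactly when $X_1=X_2=0$, an event with positive limiting probability. If $\delta_k>-1$ for $k\ge3$, then $W>0$ almost surely when $Z_1=Z_2=0$. The last assertion follows.
\end{proof}

\section{Proof of Theorems~\ref{decycle} and~\ref{hist}}\label{s:apps}

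If $\mu=\rho^2$ then $\Psi(\nu)=\KL(\nu\,\|\,\pi^2)$. So to verify (S3), it suffices to show that an admissible $\nu$ with $\Psi(\nu)\le0$ has $\mu=\rho^2$. With $z=(\mu/\rho^2)^{1/2}$, Jensen's inequality gives
\begin{equation}\label{gibbs}
 \Psi(\nu)\ge-\log\E_{\pi^2}\prod_{j=1}^dz(w_j,w'_j).
\end{equation}
We also use the chain rule for relative entropy, its convexity, and its superadditivity with respect to a product measure. From now on, $D=d-2$.

\begin{proof}[Proof of Theorem~\ref{decycle}]
Let $d\in\{3,4\}$. Take $r=1$ and $\Sigma=\{u,v,s,t\}$, with $\bar s=t$. With probability $D/(2q)$ the random word is $(s,\ldots,s)$. Otherwise it has $u$ in a uniformly random position, and each other letter is independently $v$ or $t$, with probabilities $1/q$ and $D/q$. Then $\rho(u)=\rho(v)=1/(2q)$ and $\rho(s)=\rho(t)=D/(2q)$.

Put $h=q\phi_0-Dn/2-1$, an integer with $0\le h<q$. The profile has $\phi_0-h$ words $(s,\ldots,s)$, $h$ words $(t,s,\ldots,s)$, one root $(v,t,\ldots,t)$, and $n-\phi_0-1$ words containing $u$. After rounding the multiplicities of the last group, change $O(1)$ letters between $v$ and $t$ so that $N_v=N_u$. Then
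\[ N_t=D(n-\phi_0)+2+h=d\phi_0-h=N_s,\]
so the profile is balanced. In an acyclic marking, every plain pair meets one of the $\phi_0$ cells containing $s$. Deleting those cells therefore leaves a tree.

The letter $u$ is linked to $v$ and $t$ by common words, and to $s$ because $v$ can be replaced by $t$. This gives (S1). In the order $u,v,s,t$,
\[ B=\begin{pmatrix}1/q&D/q^2&0&D^2/q^2\\0&1/q&0&D/q\\1/q&D/q^2&0&D^2/q^2\\0&0&1&0\end{pmatrix},\]
with eigenvalues $1$, $2/q-1$, $0$, $0$. Since $2/q-1\in\{0,-1/3\}$, condition (S2) holds and $\delta_k>-1$ for $k\ge3$.

For (S3), give $u,s$ the sign $+$ and $v,t$ the sign $-$. A letter is determined by its sign and its \emph{kind}, tree or plain. Conjugation reverses the sign and preserves the kind. Under $\rho$ the sign is uniform and the kind is independent of it, with law $\kappa=(1/q,D/q)$. Let hats denote distributions of signs, and let $\hat\Psi$ be $\Psi$ computed from them.

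For admissible $\nu$, the function $(\hat\mu/\hat\rho^2)^{1/2}$ takes one value $\alpha$ on equal signs and one value $\beta$ on unequal signs, where $\alpha^2+\beta^2=2$. Apply \eqref{gibbs} to the sign words. The expectation there equals
\begin{align*}
 \frac{\alpha^3+3\alpha\beta^2}{4}&=1-\frac{(\alpha-1)^2(\alpha+2)}2&&\text{if }d=3,\\
 \frac{2\alpha^4+3\alpha^2\beta^2+4\alpha\beta^3}{9}&=1-\frac{(\alpha-\beta)^2(\alpha^2+2\alpha\beta+9\beta^2)}{36}&&\text{if }d=4.
\end{align*}
So $\hat\Psi\ge0$, with equality only when $\hat\nu=\hat\pi^2$. (For $d=4$, this optimisation over signs is the one solved differently in~\cite{DP}.)

It remains to restore the kinds. For signs $\epsilon,\epsilon'$, let $E_{\epsilon\epsilon'}$ be $\hat\mu(\epsilon,\epsilon')$ times the relative entropy, with respect to $\kappa^2$, of the two kinds under $\mu$ given these signs. By admissibility $E_{++}=E_{--}$, and the conditional laws given $(+,-)$ and $(-,+)$ coincide. Define $e,e'$ in the same way as $E_{+-}$, using the two marginals of this common law. Superadditivity gives $E_{+-}\ge e+e'$.

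The sign words determine the kinds of the positive letters. Given the sign words, the kinds of the negative letters are independent under $\pi^2$, with law $\kappa$. Use superadditivity over coordinates. Then use convexity to condition only on the signs and positive letters in the coordinate concerned. We obtain
\begin{align*}
 \KL(\nu\,\|\,\pi^2)&\ge\KL(\hat\nu\,\|\,\hat\pi^2)+d\bigl(E_{--}+(E_{+-}-e)+(E_{+-}-e')\bigr),\\
 \KL(\mu\,\|\,\rho^2)&=\KL(\hat\mu\,\|\,\hat\rho^2)+2E_{--}+2E_{+-}.
\end{align*}
Hence $\Psi(\nu)\ge\hat\Psi+d(E_{+-}-e-e')$. If $\Psi(\nu)\le0$, then $\hat\nu=\hat\pi^2$ and $E_{+-}=e+e'$. Each of $E_{++},e,e'$ can be computed from the kinds of positive letters alone, so each is determined by $\hat\nu$ and vanishes. Thus $\mu=\rho^2$, proving (S3). Theorem~\ref{general} and \eqref{count} now give the result for $d\le4$.

Finally let $d\ge5$, and suppose that deleting a set $S$ of $\phi_0$ cells leaves a tree. Then $S$ spans $O(1)$ pairs and the tree has at most $5n/8$ cells. Direct the tree towards a root, direct the pairs leaving $S$ outwards, and direct those inside $S$ arbitrarily. There are at most $n^{O(1)}2^nd^{5n/8}$ possibilities for the set of tail points. Each is paired with its complement with probability $n^{O(1)}2^{-dn/2}$. Since $2^{1-d/2}d^{5/8}<1$ for $d\ge5$, a.a.s.\ no such $S$ exists.
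\end{proof}

\begin{proof}[Proof of Theorem~\ref{hist}]
Take $r=1$ and $\Sigma=\{u,v,s\}$, with $\bar s=s$. Let $\pi$ be uniform on the six arrangements of $uvv$ and $uss$, so that $\rho$ is uniform. The profile has one root $vvv$, $n/2-2$ arrangements of $uvv$ and $n/2+1$ arrangements of $uss$, divided as evenly as possible. It is balanced, and an acyclic marking gives a spanning tree with all degrees 1 or~3.

Condition (S1) is clear. The matrix $B$ is the average of the identity and a cyclic permutation matrix, so its other eigenvalues are $(1\pm\sqrt{-3})/4$. These have modulus $1/2$. Thus (S2) holds, and $\delta_k\ge-4\cdot2^{-k}>-1$ for $k\ge3$.

For (S3), write the matrix $z$ in \eqref{gibbs} as
$\left(\begin{smallmatrix}a&y^{\mathsf T}\\x&C\end{smallmatrix}\right)$,
where the first row and column correspond to $u$. Let $c$ be the Frobenius norm of $C$. Then $a^2+\|x\|^2+\|y\|^2+c^2=9$, and the expectation in \eqref{gibbs} is
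\[ \frac{ac^2+2x^{\mathsf T}Cy}{12}\le\frac{c\,(9+ac-a^2-c^2)}{12}\le\frac{c\,(9-\frac34c^2)}{12}\le1 .\]
Equality forces $c=2$, $a=1$, $\|x\|^2=\|y\|^2=2$ and $C=xy^{\mathsf T}$. Admissibility gives $z(v,v)=z(u,u)$ and $z(v,u)=z(u,v)$, so $x_vy_v=1$ and $x_v=y_v$. Every entry of $z$ is then~1. This proves (S3), and Theorem~\ref{general} applies.
\end{proof}

\section{Proof of Theorem~\ref{two}}\label{s:two}

Put $h=n/2$ and $g_d=q^q/(2dD)^{D/2}$. To specify a pairing together with a partition into two induced trees, first choose the two halves. In each half choose a root, a point in every other cell which leads to its parent, and partners for these points. Then pair the remaining $Dh+2$ points of each half across the partition. The expected number of partitions is therefore at most
\[ \frac{2^n\bigl(h\,d^{h-1}(qh+1)_{h-1}\bigr)^2(Dh+2)!}{(dn-1)!!}=n^{O(1)}g_d^{\,n}.\]
Now $2^{D/2}g_d=q(1+1/(dD))^{D/2}<d$, so $g_d<1$ when $d\ge8$. This proves the negative assertion.

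Suppose that $3\le d\le7$. Take $r=2$ and letters $u_i,v_i,s_i$ for $i=1,2$, with $\bar s_1=s_2$. To sample from $\pi$, choose $i$ and the position of $u_i$ uniformly. Make each other letter independently $v_i$ or $s_i$, with probabilities $1/q$ and $D/q$. The profile has $h$ words of each colour, including one root $(v_i,s_i,\ldots,s_i)$. As before, we change $O(1)$ letters to arrange that $N_{v_i}=h-1$. The profile is then balanced. Plain pairs join different colours, so an acyclic marking gives the required partition.

Common words link $u_i$ to $v_i$ and $s_i$. Also $u_1$ is linked to $s_2$, since $v_1$ can be replaced by $s_1$. So (S1) holds. On functions which are even or odd under exchanging the colours, $B$ acts as
\[ \begin{pmatrix}1/q&D/q^2&D^2/q^2\\0&1/q&D/q\\\pm1/q&\pm D/q^2&\pm D^2/q^2\end{pmatrix},\]
whose nonzero eigenvalues solve $q^2\theta^2-(2q\pm D^2)\theta+1=0$. The upper sign gives $1$ and $q^{-2}$. The lower sign gives two roots of modulus $1/q$ when $d\le6$, and $-1/4,-1/9$ when $d=7$. Hence (S2) holds, and $\delta_k\ge-6\cdot2^{-k}>-1$ for $k\ge3$. By Theorem~\ref{general}, it remains to prove (S3).

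Let $\nu$ be admissible. For some $x\in[-1,1]$, each pair of equal colours has probability $(1+x)/4$ and each pair of unequal colours has probability $(1-x)/4$. With $0\log0=0$, define
\begin{align*}
 L_a(x)&=\frac{1+x}2\log(1+ax)+\frac{1-x}2\log(1-ax)
   =\sum_{k\ge1}\Bigl(\frac{a^{2k-1}}{2k-1}-\frac{a^{2k}}{2k}\Bigr)x^{2k},\\
 R(x)&=\tfrac D2\,L_{(d-4)/d}(x)+q\,L_{-(d-3)/q}(x)-D\,L_{-D/d}(x).
\end{align*}

\begin{lemma}\label{reduce}
We have $\Psi(\nu)\ge L_1(x)-R(x)$. If $x=0$ and $\Psi(\nu)\le0$ then $\mu=\rho^2$.
\end{lemma}

\begin{proof}
Condition on a colour pair $c$ of probability $p_c>0$, and drop the subscripts from the letters. By admissibility, the expected numbers of coordinates with each double letter form a matrix
\[ \begin{pmatrix}\alpha&\beta&\gamma\\\beta&\alpha&\eta\\\gamma&\eta'&\omega\end{pmatrix},
 \qquad\alpha+\beta+\gamma=1,\quad\eta+\eta'+\omega=D,\]
in the order $u,v,s$. If $c'$ and $c''$ are obtained by changing the second and first colour of $c$ respectively, then admissibility also gives
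\begin{equation}\label{flow}
 p_c\gamma_c=p_{c'}\eta_{c'}=p_{c''}\eta'_{c''}.
\end{equation}
Under $\pi^2$ we have $\alpha=\beta=1/d$, $\gamma=\eta=\eta'=D/d$ and $\omega=D^2/d$. For a quantity $t$ whose value under $\pi^2$ is $t^*$, write $\langle t\rangle=t\log(t/t^*)-t+t^*$.

To bound the relative entropy of the two words given $c$, first reveal the positions of their letters $u$. The event that these coincide has probability $\alpha$. Next pool the coordinates where only the first word has $u$, those where only the second has $u$, and those where neither does. The chain rule, superadditivity and convexity give the lower bound
\begin{align*}
 \bigl(\langle\alpha\rangle+\langle1-\alpha\rangle\bigr)
 &+2\bigl(\langle\beta\rangle+\langle\gamma\rangle-\langle1-\alpha\rangle\bigr)\\
 &+\bigl(\langle\alpha\rangle+\langle\eta\rangle+\langle\eta'\rangle+\langle\omega\rangle-\langle D+\alpha\rangle\bigr).
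\end{align*}
The relative entropy of the double letter given $c$ is $1/d$ times the sum of $\langle\cdot\rangle$ over the nine entries. The colour pair itself has relative entropy $L_1(x)$. Therefore
\begin{equation}\label{split}
 \Psi(\nu)\ge-\tfrac D2L_1(x)+\sum_cp_c(I_c+J_c),
\end{equation}
where
\[ I_c=\bigl(\langle\alpha\rangle-\langle D+\alpha\rangle\bigr)+\bigl(\langle\beta\rangle+\langle\gamma\rangle-\langle1-\alpha\rangle\bigr),
 \quad J_c=\tfrac12\bigl(\langle\eta\rangle+\langle\eta'\rangle+\langle\omega\rangle\bigr).\]
The first bracket in $I_c$ is strictly convex in $\alpha$, with minimum~0 at $1/d$. The second bracket and $J_c$ are multiples of relative entropies. So $I_c+J_c\ge0$, with equality only at the values taken under $\pi^2$. This proves the assertion about $x=0$.

Let $y>0$ and $b=(1+Dy)/q$. By Jensen's inequality, the second bracket in $I_c$ is at least $\gamma\log y-(1-\alpha)\log b$. The convex function $\langle\alpha\rangle-\langle D+\alpha\rangle+\alpha\log b$ is minimised at $\alpha=1/(1+qy)$. Evaluating it there, and applying Jensen's inequality to $J_c$, gives
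\begin{align*}
 I_c&\ge\gamma\log y-q\log\frac{1+Dy}q+D\log\frac{1+qy}d,\\
 J_c&\ge\frac{\eta+\eta'}2\log y-\frac D2\log\frac{D+2y}d .
\end{align*}
If $|x|<1$, take $y=y_c=p_{c'}/p_c$. Since $y_{c'}=y_{c''}=1/y_c$, the terms in $\log y$ cancel from \eqref{split} by \eqref{flow}. Substituting $y_c=(1\mp x)/(1\pm x)$ into the other terms gives $L_1(x)-R(x)$. If $|x|=1$, then \eqref{flow} gives $\gamma=\eta=\eta'=0$, and the same bound follows on letting $y\to0$.
\end{proof}

\begin{lemma}\label{series}
If $3\le d\le7$ and $0<|x|\le1$ then $R(x)<L_1(x)$.
\end{lemma}

\begin{proof}
Write $R(x)=\sum_{k\ge1}R_kx^{2k}$. We claim that $R_k\ge0$ for $k\ge2$. For $d=3$ this holds because $R=-\frac12L_{-1/3}$. For $4\le d\le7$, the series $L_{(d-4)/d}$ has nonnegative coefficients, so it suffices that $D(D/d)^j\ge q((d-3)/q)^j$ for $j\ge3$. This follows from
\[ \Bigl(\frac{Dq}{d(d-3)}\Bigr)^j\ge1+\frac6{d(d-3)}\ge\frac qD .\]
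Hence $R(x)\le R_1x^2+(R(1)-R_1)x^4$. As $L_1(x)\ge x^2/2+x^4/12$, we obtain
\[ L_1(x)-R(x)\ge\bigl(\tfrac12-R_1\bigr)x^2(1-x^2)+\bigl(\tfrac7{12}-R(1)\bigr)x^4 .\]
Direct substitution gives $R(1)=\log(2/g_d)$ and the following values, with $g_d$ rounded down.
\[
\begin{array}{c|ccccc}
d&3&4&5&6&7\\\hline
R_1&7/36&1/12&11/100&19/90&209/588\\
g_d&1.632&1.687&1.557&1.356&1.138
\end{array}
\]
In each case $R_1<\frac12$ and $g_d>1.12>2e^{-7/12}$, so both coefficients are positive.
\end{proof}

Lemmas~\ref{reduce} and~\ref{series} establish (S3), and Theorem~\ref{two} follows.

\end{document}
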